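\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mlim}{\mu\text{-}\lim}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{$L$-orthogonal elements and the existence of $Q$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$L$-orthogonal element; $L$-orthogonal sequence; $Q$-point; $Q^+$-measure; dominating number}
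\subjclass[2020]{Primary 46B20, 46B04; Secondary 46B26, 03E17, 03E75}

\begin{abstract}
A sequence $\{x_n\}$ in the unit ball of a Banach space $X$ is $L$-orthogonal if $\|x+x_n\|\to 1+\|x\|$ for all $x\in X$, and $u\in X^{**}$ is $L$-orthogonal if $\|x+u\|=1+\|x\|$ for all $x\in X$. Whether the existence of such a sequence implies the existence of such an element is known to be independent of ZFC. We find the exact set-theoretic content of this implication. It holds for all spaces of density at most $\kappa$ if and only if $\kappa$ is smaller than the dominating number $\dd$ or there is a $Q$-point, and in that case the element can be chosen among the weak$^*$ cluster points of the sequence. The main step is a proof in ZFC that the existence of a $Q^+$-measure implies the existence of a $Q$-point. We also show that, from density $\dd$ on, the dimension of the linear spaces that can always be found among the multiples of $L$-orthogonal elements is governed by the number of non-isomorphic $Q$-points.
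\end{abstract}

\maketitle

\section{Introduction}

Copies of $\ell_1$ in a Banach space $X$ can be detected from the position of $X$ inside its bidual. Following the work of B. Maurey on types \cite{maurey}, G. Godefroy showed that $X$ contains $\ell_1$ exactly when, for some equivalent norm, there is $u\in X^{**}$ with
$$\|x+u\|=1+\|x\|\qquad\text{for all }x\in X$$
\cite[Theorem II.4]{god}. Such a $u$ is called an \emph{$L$-orthogonal element}. V. Kadets, V. Shepelska and D. Werner \cite[Theorem 4.3]{ksw} obtained the same characterization with $u$ replaced by an \emph{$L$-orthogonal sequence}, that is, a sequence $\{x_n\}\subseteq B_X$ such that $\|x+x_n\|\to1+\|x\|$ for all $x\in X$.

For a fixed norm on a separable space, each of the two conditions is equivalent to octahedrality \cite{gk,ksw}. A nonseparable octahedral space, however, need not have $L$-orthogonal elements \cite{loru}. This led A. Avil\'es, G. Mart\'inez-Cervantes and A. Rueda Zoca \cite{amr} to raise two problems.

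\begin{question}\label{q:element}
Does every Banach space with an $L$-orthogonal sequence have an $L$-orthogonal element?
\end{question}

\begin{question}\label{q:cluster}
Does every $L$-orthogonal sequence have an $L$-orthogonal $w^*$-cluster point?
\end{question}

They proved that both answers are positive for spaces of density at most the pseudointersection number $\mathfrak p$, and for all spaces if there is a selective ultrafilter. They also proved that Question \ref{q:cluster} has a negative answer if there are no $Q$-points, as happens in Laver's model \cite{miller}. M. Hru\v s\'ak and L. S\'aenz \cite{hs} then showed that the $Q$-points are precisely the ultrafilters along which every $L$-orthogonal sequence converges to an $L$-orthogonal element. Thus Question \ref{q:cluster} has a positive answer if and only if there is a $Q$-point.

Question \ref{q:element} is harder, because an arbitrary element of the bidual corresponds to a measure on $\N$ rather than to an ultrafilter. A finitely additive probability on $\N$ that vanishes on finite sets is a \emph{$Q^+$-measure} if every partition of $\N$ into finite sets has a selector of positive measure. Avil\'es, Mart\'inez-Cervantes, A. Poveda and S\'aenz \cite{amps} proved that a positive answer to Question \ref{q:element} yields a special kind of $Q^+$-measure, and that consistently there are no $Q^+$-measures. This established the independence of Question \ref{q:element}. It placed the question between two hypotheses: a $Q$-point is sufficient and a $Q^+$-measure is necessary. Several variants of the latter hypothesis were shown to be equivalent by P. Borodulin-Nadzieja, A. Mart\'inez-Celis, A. Morawski and J. \'Swierczy\'nska \cite{bmms}.

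In this paper we close the gap between the two hypotheses and determine the density at which counterexamples appear. Our main result, Theorem \ref{theo:main}, is the following theorem of ZFC. \emph{For every infinite cardinal $\kappa$, Questions \ref{q:element} and \ref{q:cluster} are equivalent for the class of spaces of density at most $\kappa$, and they have a positive answer if and only if $\kappa<\dd$ or there is a $Q$-point.}

The central step is in Section \ref{sect:measures}, where we prove that a $Q$-point exists as soon as a $Q^+$-measure does. This is immediate for measures that have selectors of \emph{full} measure (see \cite{bmms}), but as far as we know it had not been proved for the weaker notions that arise from Banach spaces. The corresponding implication for $P$-points is not provable, since there may be a $P$-measure and no $P$-point \cite{bcm}. In Section \ref{sect:space} we renorm $\ell_1\oplus c_0(\dd)$ so that it has an $L$-orthogonal sequence, and we describe all its $L$-orthogonal elements. It turns out to have one if and only if there is a $Q$-point. Spaces of smaller density are treated in Section \ref{sect:small}.

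In Section \ref{sect:abundance} we consider the size of the set
$$L_X=\{u\in X^{**}:\|x+u\|=\|x\|+\|u\|\text{ for all }x\in X\}$$
of scalar multiples of $L$-orthogonal elements (together with $0$). It contains infinite-dimensional spaces when $X$ is separable and octahedral \cite[Theorem 8.2]{amr}. We prove, for $1\le d\le\aleph_0$, that $L_X$ contains a $d$-dimensional space for every $X$ of density at most $\kappa$ with an $L$-orthogonal sequence if and only if $\kappa<\dd$ or there are $d$ pairwise non-isomorphic $Q$-points. Sections \ref{sect:sparse} and \ref{sect:maurey} contain the combinatorial and geometric preliminaries.

All Banach spaces are real, and $\N=\{1,2,\dots\}$. Ultrafilters are nonprincipal ultrafilters on $\N$. Two of them are \emph{isomorphic} if a permutation of $\N$ carries one onto the other. By a \emph{measure} we mean an element $\mu$ of $\ell_1^{**}=\ell_\infty^*$. We view it either as a bounded finitely additive signed measure on the subsets of $\N$ or as a regular Borel measure on $\beta\N$. We write $\mu(s)$ for its value at $s\in\ell_\infty$ and $|\mu|$ for its variation, so that $\|\mu\|=|\mu|(\N)$. The Dirac measure of an ultrafilter $\U$ is $\delta_\U$.

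\section{Sparse sets and $Q$-points}\label{sect:sparse}

Let $\Phi$ be the set of strictly increasing functions $f:\N\to\N$ such that $f(n)>n$ for all $n$. It is closed under compositions and finite maxima. The \emph{dominating number} $\dd$ is the least size of a family of functions $\N\to\N$ such that every function is eventually bounded by a member of the family. It is uncountable; see \cite{blass}. We use it through two immediate consequences of the definition.
\begin{enumerate}[(D1)]
\item There is $\D\subseteq\Phi$ of size $\dd$ such that every function $\N\to\N$ is bounded everywhere by a member of $\D$. We fix such a $\D$.
\item Given fewer than $\dd$ functions $\N\to\N$, there is $g\in\Phi$ that exceeds each of them at infinitely many points.
\end{enumerate}

Let $f\in\Phi$. We say that $m,n\in\N$ are \emph{$f$-close} if $m\le f(n)$ and $n\le f(m)$. Observe that
\begin{equation}\label{eq:close}
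\text{two integers that are $f$-close to a third one are $(f\circ f)$-close.}
\end{equation}
Let $N_f(S)\supseteq S$ be the set of integers that are $f$-close to some element of $S$. The set $S$ is \emph{$f$-sparse} if no two distinct elements of $S$ are $f$-close, that is, if $f(m)<n$ whenever $m<n$ are in $S$. Two sets $A,B$ are \emph{$f$-apart} if $A\cap N_f(B)=\emptyset$. A union of $f$-sparse sets that are pairwise $f$-apart is $f$-sparse.

A \emph{selector} of a partition is a set that meets each piece in at most one point. An ultrafilter is a \emph{$Q$-point} if it contains a selector of every partition of $\N$ into finite sets. The two lemmas of this section are standard facts, put in the form that we need.

\begin{lemma}\label{lemma:selectors}
\begin{enumerate}[(a)]
\item For every partition $P$ of $\N$ into finite sets there is $f\in\Phi$ such that all $f$-sparse sets are selectors of $P$.
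\item For every $f\in\Phi$ there is a partition of $\N$ into consecutive finite intervals $I_1,I_2,\dots$ such that any two $f$-close integers lie in $I_k\cup I_{k+1}$ for some $k$. In particular, there are two partitions of $\N$ into finite sets whose common selectors are $f$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $f(n)$ exceed the maximum of the piece containing $n$. For (b), arrange that $f(\max I_k)\le\max I_{k+1}$. The two partitions are $\{I_1\cup I_2,I_3\cup I_4,\dots\}$ and $\{I_1,I_2\cup I_3,\dots\}$.
\end{proof}

So an ultrafilter is a $Q$-point if and only if it contains an $f$-sparse set for every $f\in\Phi$. The next lemma rephrases the fact that nearly coherent $Q$-points are isomorphic (cf. \cite[Section 2]{ho}).

\begin{lemma}\label{lemma:noniso}
Distinct ultrafilters $\U_1,\dots,\U_d$ are pairwise non-isomorphic $Q$-points if and only if $\U_1\cap\dots\cap\U_d$ contains an $f$-sparse set for every $f\in\Phi$.
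\end{lemma}

\begin{proof}
Assume that they are pairwise non-isomorphic $Q$-points and fix $f$. It suffices to find $f$-sparse sets $A_i\in\U_i$ that are pairwise $f$-apart. By taking finite intersections, we only need to do so for $d=2$. Choose $(f\circ f)$-sparse sets $S_i\in\U_i$ and put $D=S_1\cap N_f(S_2)$. If $D\notin\U_1$, take $A_1=S_1\setminus D$ and $A_2=S_2$.

Suppose that $D\in\U_1$. By \eqref{eq:close}, each $n\in D$ is $f$-close to a unique $\varphi(n)\in S_2$, and $\varphi$ is injective. Choose $A_1\subseteq D$ with $A_1\in\U_1$ and $D\setminus A_1$ infinite. Then $\varphi|_{A_1}$ extends to a permutation of $\N$, which cannot carry $\U_1$ onto $\U_2$. After shrinking $A_1$ within $\U_1$, we therefore have $\varphi(A_1)\notin\U_2$. Take $A_2=S_2\setminus\varphi(A_1)$.

Conversely, the condition clearly makes each $\U_i$ a $Q$-point. Suppose that a permutation $\sigma$ carries $\U_i$ onto $\U_j$, with $i\ne j$. Take $f\in\Phi$ above $\sigma$ and $\sigma^{-1}$, so that $n$ and $\sigma(n)$ are always $f$-close. An $f$-sparse set in $\U_i\cap\U_j$ contains disjoint sets $A\in\U_i$ and $B\in\U_j$. Since $\sigma(A)\cap B\neq\emptyset$, it contains two distinct $f$-close integers, a contradiction.
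\end{proof}

\section{Limits along measures}\label{sect:maurey}

Throughout this section $\{x_n\}$ is an $L$-orthogonal sequence in a Banach space $X$. For a measure $\mu$, define $\mlim x_n\in X^{**}$, as in \cite{amps}, by
$$(\mlim x_n)(x^*)=\mu\big((x^*(x_n))_n\big).$$
It depends linearly on $\mu$ and has norm at most $\|\mu\|$. For $\mu=\delta_\U$ it is the $w^*$-limit of $\{x_n\}$ along $\U$. The estimates below go back to Maurey \cite{maurey}; see also \cite[Section 3]{amr}.

\begin{lemma}\label{lemma:maurey}
Given $x\in X$ and $0<\varepsilon<1$, there are $f\in\Phi$ and $m\in\N$ such that
$$\Big\|tx+\sum_{n\in S}a_nx_n\Big\|\ge(1-\varepsilon)\Big(|t|\,\|x\|+\sum_{n\in S}|a_n|\Big)$$
for every finite $f$-sparse set $S\subseteq[m,\infty)$ and all scalars $t,a_n$.
\end{lemma}

\begin{proof}
Choose $\varepsilon_k\in(0,1)$, $k\ge0$, with $\prod_k(1-\varepsilon_k)\ge1-\varepsilon$, and let $Y_k=\spn\{x,x_1,\dots,x_k\}$. The functions $y\mapsto\|y+x_n\|$ are $1$-Lipschitz, so they converge to $1+\|y\|$ uniformly on the compact set $\{y\in Y_k:\|y\|\le2/\varepsilon_k\}$. If $\|y\|>2/\varepsilon_k$, then $\|y+x_n\|\ge\|y\|-1\ge(1-\varepsilon_k)(\|y\|+1)$ for every $n$. By homogeneity, there is $m_k$ such that
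\begin{equation}\label{eq:step}
\|y+ax_n\|\ge(1-\varepsilon_k)(\|y\|+|a|)\qquad(y\in Y_k,\ a\in\R,\ n\ge m_k).
\end{equation}
Let $m=m_0$ and take $f\in\Phi$ with $f(k)\ge m_k$ for $k\ge1$. If $S=\{n_1<\dots<n_r\}$ is as in the statement and $n_0=0$, then $n_j\ge m_{n_{j-1}}$ for $1\le j\le r$. Apply \eqref{eq:step} successively with $k=n_{r-1},\dots,n_1,n_0$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Given $x\in X$ and $0<\varepsilon<1$, there is $f_{x,\varepsilon}\in\Phi$ such that
$$\|x+\mlim x_n\|\ge(1-\varepsilon)\big(\|x\|+|\mu|(S)\big)-|\mu|(\N\setminus S)$$
for every $f_{x,\varepsilon}$-sparse set $S$ and every measure $\mu$ that vanishes on finite sets.
\end{proposition}

\begin{proof}
Let $f_{x,\varepsilon}$ and $m$ be given by Lemma \ref{lemma:maurey}. As finite sets are null, we may assume that $S\subseteq[m,\infty)$. Let $s\in B_{\ell_\infty}$ vanish outside $S$. By the lemma, the formula
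$$tx+\sum a_nx_n\longmapsto(1-\varepsilon)\Big(t\|x\|+\sum a_ns_n\Big)$$
defines a functional of norm at most $1$ on the span of $x$ and $\{x_n:n\in S\}$. Extend it to $x^*\in B_{X^*}$. Then
$$(x+\mlim x_n)(x^*)\ge(1-\varepsilon)(\|x\|+\mu(s))-|\mu|(\N\setminus S).$$
Now take the supremum over $s$.
\end{proof}

Let us call $\mu$ an \emph{approximate $Q$-measure} if it vanishes on finite sets and, for all $f\in\Phi$ and $\varepsilon>0$, there is an $f$-sparse set $S$ with $|\mu|(\N\setminus S)<\varepsilon$. Signed measures and the zero measure are allowed. By Lemma \ref{lemma:selectors}, it is equivalent to ask for a selector $S$ with $|\mu|(\N\setminus S)<\varepsilon$ for every partition into finite sets and every $\varepsilon>0$.

\begin{corollary}\label{cor:limits}
If $\mu$ is an approximate $Q$-measure, then
$$\|x+\mlim x_n\|=\|x\|+\|\mu\|\qquad\text{for all }x\in X.$$
In particular $\mlim x_n\in L_X$.
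\end{corollary}

\begin{proof}
Proposition \ref{prop:estimate} gives one inequality, and $\|\mlim x_n\|\le\|\mu\|$ gives the other.
\end{proof}

For Dirac measures this is the theorem of Hru\v s\'ak and S\'aenz \cite{hs}. For measures with selectors of full measure it is in \cite{amps}.

\section{Banach spaces of density less than $\dd$}\label{sect:small}

In a space of density less than $\dd$, only fewer than $\dd$ of the functions $f_{x,\varepsilon}$ matter. Finding one ultrafilter that behaves like a $Q$-point for these functions is routine, and is the first paragraph of the next proof. To find infinitely many, we adapt the familiar argument that a filter with fewer than $\dd$ generators is not rapid.

\begin{lemma}\label{lemma:one}
Let $\G\subseteq\Phi$ be nonempty with $|\G|<\dd$. There are an ultrafilter $\U$ and $g\in\Phi$ such that, for every $f\in\G$,
\begin{enumerate}[(i)]
\item $\U$ contains an $f$-sparse set;
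\item $N_f(T)\notin\U$ for every $g$-sparse set $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\G$ is closed under finite maxima. By (D2), take $h\in\Phi$ that exceeds $f\circ f$ infinitely often for every $f\in\G$. Put $a_1=1$, $a_{k+1}=h(a_k)$ and
$$S_f=\{a_{k+1}:f(a_k)<a_{k+1}\}.$$
This set is $f$-sparse, and it decreases as $f$ increases. It is also infinite. Otherwise, for all large $k$ and all $n\in[a_k,a_{k+1})$, we would have
$$h(n)\le a_{k+2}\le f(f(a_k))\le f(f(n)).$$

For $f\in\G$ and $r,n\in\N$, choose $b_1<\dots<b_{r+1}$ in $S_f$ with $f(n)<b_1$ and $f(f(b_j))<b_{j+1}$ for $j\le r$, and set $h_{f,r}(n)=f(b_{r+1})$. By (D2), take $g\in\Phi$ that exceeds every $h_{f,r}$ somewhere. We claim that
\begin{equation}\label{eq:nonempty}
S_f\setminus\big(N_f(T_1)\cup\dots\cup N_f(T_r)\big)\ne\emptyset
\end{equation}
whenever $f\in\G$ and $T_1,\dots,T_r$ are $g$-sparse.

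If not, pick $n$ with $g(n)>h_{f,r}(n)$. Two of the corresponding points $b_j$ are $f$-close to elements $t,t'$ of the same $T_i$, and $t\neq t'$ by \eqref{eq:close}. Since $f(t)\ge b_1>f(n)$, we have $t>n$. Also $t\le f(b_{r+1})<g(n)$. The same holds for $t'$. But a $g$-sparse set cannot have two elements between $n$ and $g(n)$, which proves the claim.

The sets in \eqref{eq:nonempty} form a filter base. Its intersection is empty, because singletons are $g$-sparse. Any ultrafilter $\U$ containing it satisfies (i) and (ii).
\end{proof}

\begin{theorem}\label{theo:small}
Let $\{x_n\}$ be an $L$-orthogonal sequence in a Banach space $X$ with $\dens(X)<\dd$. Then $\{x_n\}$ has $w^*$-cluster points $u_1,u_2,\dots$ such that
$$\Big\|x+\sum_{i=1}^d a_iu_i\Big\|=\|x\|+\sum_{i=1}^d|a_i|$$
for all $x\in X$, $d\in\N$ and $a_1,\dots,a_d\in\R$. In particular, each $u_i$ is $L$-orthogonal.
\end{theorem}

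\begin{proof}
Let $D\subseteq X$ be dense with $|D|<\dd$, and put $\G_1=\{f_{x,1/k}:x\in D,\ k\ge2\}$. Recursively, let $\U_i$ and $g_i$ be given by Lemma \ref{lemma:one} for $\G_i$, and put $\G_{i+1}=\G_i\cup\{g_i\}$.

Let $f\in\G_1$ and $i<j$. Then $\U_j$ contains a $g_i$-sparse set $T$, and $\N\setminus N_f(T)\in\U_i$. So $\U_i$ and $\U_j$ have members that are $f$-apart, and in particular they are distinct. Moreover, each $\U_i$ contains an $f$-sparse set. It follows that, for each $d$, some $f$-sparse set $S$ belongs to $\U_1\cap\dots\cap\U_d$.

Let $u_i=w^*\text{-}\lim_{\U_i}x_n$ and $\mu=\sum_{i\le d}a_i\delta_{\U_i}$. For the set $S$ just found, $|\mu|(S)=\sum_{i\le d}|a_i|$ and $|\mu|(\N\setminus S)=0$. Proposition \ref{prop:estimate}, with $\varepsilon=1/k\to0$, gives the required equality for $x\in D$. By continuity it holds for all $x\in X$.
\end{proof}

\section{From measures to $Q$-points}\label{sect:measures}

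A positive measure $\mu$ is \emph{atomless} if it vanishes on the points of $\beta\N$. By regularity and compactness, this means that $\N$ can be split into finitely many sets of arbitrarily small measure. Every positive measure is the sum of an atomless one and a countable combination of Dirac measures. An ultrafilter is \emph{$\mu$-positive} if all its members have positive measure. Suppose that $\mu$ vanishes on finite sets. Then any nonempty family of sets of positive measure that is closed under finite intersections extends to a $\mu$-positive ultrafilter: first add to it the complements of the null sets.

We shall build $Q$-points by adding one selector at a time, in $\dd$ steps. In the classical construction of this kind, each step uses the hypothesis $\cov(\mathcal M)=\dd$ \cite[Theorem 4.6.6]{bj}. The next lemma shows that an approximate $Q$-measure can replace that hypothesis, provided that we only deal with sets of positive measure. The way $\dd$ enters its proof is modelled on Ketonen's construction of $P$-points \cite{ketonen}.

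\begin{lemma}\label{lemma:key}
Let $\mu$ be a positive atomless approximate $Q$-measure, let $\V_1,\dots,\V_d$ be $\mu$-positive ultrafilters, and let $\F\subseteq\V_1\cup\dots\cup\V_d$ satisfy $|\F|<\dd$. Then every partition $P$ of $\N$ into finite sets has a selector $S$ such that $\mu(S\cap F)>0$ for all $F\in\F$.
\end{lemma}

\begin{proof}
Call a set \emph{saturated} if it is a union of pieces of $P$. We first show that $\V_1\cap\dots\cap\V_d$ contains saturated sets of arbitrarily small measure. Given $\varepsilon>0$, take a selector $T$ with $\mu(\N\setminus T)<\varepsilon$, and enlarge it so that it meets every piece exactly once. Split $T$ into finitely many sets of measure less than $\varepsilon$. For each such set $T'$, the union of the pieces that meet $T'$ is contained in $T'\cup(\N\setminus T)$, so its measure is less than $2\varepsilon$. These unions form a finite partition of $\N$, so each $\V_i$ contains one of them. Putting together these at most $d$ sets, we get a saturated member of $\V_1\cap\dots\cap\V_d$ of measure less than $2d\varepsilon$.

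We can therefore fix saturated sets $\N=E_1\supseteq E_2\supseteq\cdots$ in $\V_1\cap\dots\cap\V_d$ with $\mu(E_k)\to0$. The sets $A_k=E_k\setminus E_{k+1}$ are saturated and pairwise disjoint. For $F\in\F$ and $n<l$ we have
$$0<\mu(F\cap E_n)=\sum_{k=n}^{l-1}\mu(F\cap A_k)+\mu(F\cap E_l),$$
and the last term tends to $0$ as $l\to\infty$. Hence there are integers $k_F(n)\ge n$ and $h_F(n)\ge1$ such that
$$\mu(F\cap A_{k_F(n)})>\frac1{h_F(n)}.$$
By (D2), there is $g\in\Phi$ that exceeds every $h_F$, $F\in\F$, somewhere. For each $k$ choose a selector $T_k$ of $P$ with $\mu(\N\setminus T_k)<1/g(k)$, and define
$$S=\bigcup_{k\in\N}(T_k\cap A_k).$$
A piece of $P$ meets at most one $A_k$, so $S$ is a selector. Given $F\in\F$, pick $n$ with $g(n)>h_F(n)$ and let $k=k_F(n)$. Since $g(k)\ge g(n)$,
$$\mu(S\cap F)\ge\mu(F\cap A_k)-\mu(\N\setminus T_k)>\frac1{h_F(n)}-\frac1{g(k)}>0.\qedhere$$
\end{proof}

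\begin{theorem}\label{theo:atomless}
Let $\mu$ be a positive atomless approximate $Q$-measure, and let $C_1,\dots,C_d$ be pairwise disjoint sets of positive measure. Then there are pairwise non-isomorphic $Q$-points $\U_1,\dots,\U_d$ with $C_i\in\U_i$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemma:selectors}(b) to each member of $\D$. This gives partitions $P_\alpha$, $\alpha<\dd$, of $\N$ into finite sets such that, for every $f\in\Phi$, the common selectors of some two of them are $f$-sparse. We choose by recursion a selector $S_\alpha$ of $P_\alpha$ in such a way that
\begin{equation}\label{eq:positive}
\mu\Big(C_i\cap\bigcap_{\beta\in H}S_\beta\Big)>0
\end{equation}
for every $i\le d$ and every finite set $H$ of indices.

Suppose that this has been achieved for all finite $H\subseteq\alpha$, where $\alpha<\dd$. Let $\F_i$ be the family of sets $C_i\cap\bigcap_{\beta\in H}S_\beta$ with $H\subseteq\alpha$ finite. It is closed under finite intersections, so it is contained in a $\mu$-positive ultrafilter $\V_i$. The family $\F=\F_1\cup\dots\cup\F_d$ has size at most $\max\{|\alpha|,\aleph_0\}<\dd$. Lemma \ref{lemma:key} provides a selector $S_\alpha$ of $P_\alpha$ such that \eqref{eq:positive} holds for all finite $H\subseteq\alpha+1$. The condition persists at limit stages, as it involves finitely many indices at a time.

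At the end, extend $\{C_i\}\cup\{S_\alpha:\alpha<\dd\}$ to a $\mu$-positive ultrafilter $\U_i$. These ultrafilters are distinct because the sets $C_i$ are disjoint. For every $f\in\Phi$, they have in common an $f$-sparse set of the form $S_\alpha\cap S_\beta$. Lemma \ref{lemma:noniso} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that there are exactly $k$ isomorphism classes of $Q$-points, where $0\le k<\infty$. Then every approximate $Q$-measure is a linear combination of at most $k$ Dirac measures. In particular, if there are no $Q$-points, the only approximate $Q$-measure is $0$.
\end{corollary}

\begin{proof}
Let $\mu$ be an approximate $Q$-measure. Passing to $|\mu|$, we may assume that $\mu\ge0$. The atomless part of $\mu$ is bounded by $\mu$, so it is also an approximate $Q$-measure. If it were nonzero, it would give positive measure to $k+1$ disjoint sets, and Theorem \ref{theo:atomless} would produce too many $Q$-points. So $\mu$ is purely atomic.

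Suppose that $\U_1,\dots,\U_d$ are distinct atoms. They are nonprincipal because $\mu$ vanishes on finite sets. If $\mu(\N\setminus S)$ is smaller than the mass of each of them, then $S\in\U_1\cap\dots\cap\U_d$. This can be arranged with $S$ $f$-sparse for any given $f$, so $d\le k$ by Lemma \ref{lemma:noniso}.
\end{proof}

Corollary \ref{cor:count} is all that we need for Banach spaces. A further reduction shows that even $Q^+$-measures give rise to $Q$-points. Reductions between weak forms of $Q$-measures were obtained earlier in \cite{bmms}; we include a direct proof of the one used here.

\begin{theorem}\label{theo:Qplus}
There is a $Q^+$-measure if and only if there is a $Q$-point.
\end{theorem}

\begin{proof}
If $\U$ is a $Q$-point, then $\delta_\U$ is a $Q^+$-measure. Conversely, let $\mu$ be a $Q^+$-measure. For $f\in\Phi$, put $c(f)=\sup\{\mu(S):S\text{ is $f$-sparse}\}$. Then $c(f)>0$. Indeed, the partition $\{I_k\}$ of Lemma \ref{lemma:selectors}(b) has a selector of positive measure. Its parts in the even and in the odd intervals are both $f$-sparse, and one of them has positive measure.

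If $f'$ is eventually above $f$, then $c(f')\le c(f)$, since finite sets are null. Countably many functions have a common eventual bound in $\Phi$, so $c=\inf_f c(f)$ is attained at some $f_0\in\Phi$. Fix an $(f_0\circ f_0)$-sparse set $A$ with $\mu(A)>0$. By Corollary \ref{cor:count}, it suffices to show that $\nu=\mu(\,\cdot\cap A)$ is an approximate $Q$-measure.

Let $f\in\Phi$ and $\varepsilon>0$. Put $g=f_0\circ f\circ f_0$ and take a $g$-sparse set $T$ with $\mu(T)>c-\varepsilon$. The sets $T$ and $A\setminus N_{f_0}(T)$ are $f_0$-sparse and $f_0$-apart. Their union therefore has measure at most $c(f_0)=c$, and so $\mu(A\setminus N_{f_0}(T))<\varepsilon$. That is, $S=A\cap N_{f_0}(T)$ satisfies $\nu(\N\setminus S)<\varepsilon$.

It remains to see that $S$ is $f$-sparse. Let $a\ne a'$ in $S$ be $f_0$-close to $t,t'\in T$, respectively. By \eqref{eq:close} and the choice of $A$, we have $t\ne t'$. If $a$ and $a'$ were $f$-close, then $t\le f_0(a)\le f_0(f(a'))\le g(t')$, and likewise $t'\le g(t)$. This is impossible, as $T$ is $g$-sparse.
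\end{proof}

\section{A space whose $L$-orthogonal elements are measures}\label{sect:space}

Renormings of $\ell_1\oplus c_0(\Gamma)$ that amalgamate many obstructions were introduced in \cite[Theorem 7.4]{amr}, and amalgamation was used in \cite{amps} to rule out measures as well as ultrafilters. The version below has one coordinate for each member of $\D$. This keeps its density equal to $\dd$ and lets us compute its $L$-orthogonal elements exactly.

For $f\in\D$, let
$$K_f=\{s\in B_{\ell_\infty}:|s_m|+|s_n|\le1\text{ whenever $m\ne n$ are $f$-close}\}.$$
This set is convex, symmetric and $w^*$-compact. For $x\in\ell_1$, put $p_f(x)=\max_{s\in K_f}\langle s,x\rangle$, so that $0\le p_f(x)\le\|x\|_1$. Let $Z$ be $\ell_1\oplus c_0(\D)$ with the norm
$$\|(x,y)\|=\max\Big\{\|x\|_1,\ \sup_{f\in\D}\big(p_f(x)+|y_f|\big)\Big\}.$$
This norm lies between $\max\{\|x\|_1,\|y\|_\infty\}$ and $\|x\|_1+\|y\|_\infty$. Hence $Z$ is a Banach space of density $\dd$, the map $x\mapsto(x,0)$ is an isometry of $\ell_1$ into $Z$, and
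$$Z^*=\ell_\infty\oplus\ell_1(\D),\qquad Z^{**}=\ell_\infty^*\oplus\ell_\infty(\D).$$
We denote the unit vectors of $\ell_1$, $c_0(\D)$ and $\ell_1(\D)$ by $e_n$, $v_f$ and $v_f^*$, respectively.

\begin{lemma}\label{lemma:sequence}
The sequence $z_n=(e_n,0)$ is $L$-orthogonal in $Z$.
\end{lemma}

\begin{proof}
Let $x\in\ell_1$ be supported in $[1,m]$ and let $y\in c_0(\D)$. Fix $f\in\D$ and $n>f(m)$. There is $s\in K_f$, supported in $[1,m]$, with $\langle s,x\rangle=p_f(x)$. Changing its $n$-th coordinate to $1$ gives another element of $K_f$, so $p_f(x+e_n)\ge p_f(x)+1$. Also $\|x+e_n\|_1=\|x\|_1+1$. As $f$ was arbitrary, $\liminf_n\|(x,y)+z_n\|\ge\|(x,y)\|+1$. The vectors $(x,y)$ considered are dense in $Z$, and $\|z_n\|=1$.
\end{proof}

\begin{proposition}\label{prop:LZ}
$L_Z=\{(\mu,0):\mu\text{ is an approximate $Q$-measure}\}$.
\end{proposition}

\begin{proof}
Since $\mlim z_n=(\mu,0)$, one inclusion follows from Corollary \ref{cor:limits}. For the other, it is enough to consider $u=(\mu,w)\in L_Z$ with $\|u\|=1$. The functionals
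\begin{equation}\label{eq:norming}
(s,0)\quad(s\in B_{\ell_\infty}),\qquad(s,tv_f^*)\quad(f\in\D,\ s\in K_f,\ |t|\le1)
\end{equation}
form a $1$-norming subset of $B_{Z^*}$. In particular, $\|\mu\|\le1$ and $|w_f|\le1$ for all $f$.

Fix $f\in\D$ and consider
$$C=\{(s,tv_f^*):s\in K_f,\ |t|\le1\},\qquad R=\{z^*\in B_{Z^*}:z^*(0,v_f)=0\}.$$
Both sets are convex and $w^*$-compact, so $\co(C\cup R)$ is $w^*$-compact. It contains all the functionals \eqref{eq:norming}, so it equals $B_{Z^*}$ by the Hahn--Banach theorem. Choose $\sigma\in\{-1,1\}$ with $\sigma w_f\le0$, and let $z=(0,\sigma v_f)$. Then $\|z\|=1$, so $\|u+z\|=2$. On $R$ the functional $u+z$ agrees with $u$ and is at most $1$. Therefore
$$2=\sup_{z^*\in C}(u+z)(z^*)=\sup_{s\in K_f}\mu(s)+|w_f+\sigma|=\sup_{s\in K_f}\mu(s)+1-|w_f|.$$
As $\|\mu\|\le1$, this forces $w_f=0$ and $\sup_{s\in K_f}\mu(s)=\|\mu\|=1$.

For $s\in K_f$, the set $S=\{n:|s_n|>1/2\}$ is $f$-sparse, and
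$$\mu(s)\le|\mu|(S)+\tfrac12|\mu|(\N\setminus S)=1-\tfrac12|\mu|(\N\setminus S).$$
So there are $f$-sparse sets whose complements have arbitrarily small $|\mu|$-measure. This holds for every $f\in\D$, and hence for every $f\in\Phi$ by (D1). We have also shown that $w=0$.

Finally, the second adjoint of $x\mapsto(x,0)$ is an isometry. Given $n$, choose a sign $\sigma$ with $\sigma\mu(\{n\})\le0$. Then
$$2=\|u+\sigma z_n\|=\|\mu+\sigma e_n\|=2-2|\mu(\{n\})|,$$
so $\mu$ vanishes on finite sets.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theo:main}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item Every $L$-orthogonal sequence in a Banach space of density at most $\kappa$ has an $L$-orthogonal $w^*$-cluster point.
\item Every Banach space of density at most $\kappa$ with an $L$-orthogonal sequence has an $L$-orthogonal element.
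\item Either $\kappa<\dd$ or there is a $Q$-point.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial. Assume (2) and $\kappa\ge\dd$. By Lemma \ref{lemma:sequence}, the space $Z$ has an $L$-orthogonal element. Proposition \ref{prop:LZ} then gives a nonzero approximate $Q$-measure, and Corollary \ref{cor:count} gives a $Q$-point. Thus (2)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(1) follows from Theorem \ref{theo:small} if $\kappa<\dd$, and from Corollary \ref{cor:limits} applied to $\delta_\U$ if $\U$ is a $Q$-point.
\end{proof}

\begin{corollary}
Question \ref{q:element} has a positive answer if and only if there is a $Q$-point. If there is none, the least density of a counterexample is exactly $\dd$, both for Question \ref{q:element} and for Question \ref{q:cluster}.
\end{corollary}

Recall that $\mathfrak p\le\cov(\mathcal M)\le\dd$, where $\cov(\mathcal M)$ is the covering number of the meagre ideal \cite{blass}, and that $Q$-points exist if $\cov(\mathcal M)=\dd$ \cite[Theorem 4.6.6]{bj}. So condition (3) always holds for $\kappa=\cov(\mathcal M)$. In particular, Theorem \ref{theo:main} contains the result of \cite{amr} for spaces of density at most $\mathfrak p$.

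\section{Linear spaces of $L$-orthogonals}\label{sect:abundance}

Theorem \ref{theo:main} is the case $d=1$ of the following statement.

\begin{theorem}\label{theo:dimension}
For an infinite cardinal $\kappa$ and $1\le d\le\aleph_0$, the following are equivalent.
\begin{enumerate}
\item Every $L$-orthogonal sequence in a Banach space $X$ of density at most $\kappa$ has a family of $d$ many $w^*$-cluster points $u_i$ such that
$$\Big\|x+\sum a_iu_i\Big\|=\|x\|+\sum|a_i|$$
for all $x\in X$ and all finitely supported families of scalars $(a_i)$.
\item If $X$ has density at most $\kappa$ and has an $L$-orthogonal sequence, then $L_X$ contains a linear space of dimension $d$.
\item Either $\kappa<\dd$ or there are $d$ pairwise non-isomorphic $Q$-points.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (1)$\Rightarrow$(2). If $\kappa<\dd$, then (1) holds by Theorem \ref{theo:small}. If the $\U_i$ are pairwise non-isomorphic $Q$-points, then every finite sum $\sum a_i\delta_{\U_i}$ is an approximate $Q$-measure of norm $\sum|a_i|$, by Lemma \ref{lemma:noniso}. Corollary \ref{cor:limits} then gives (1) with $u_i=w^*\text{-}\lim_{\U_i}x_n$. Thus (3)$\Rightarrow$(1).

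Suppose that (2) holds and (3) fails. Then $\kappa\ge\dd$, and the number $k$ of isomorphism classes of $Q$-points is finite and less than $d$. By (2) for the space $Z$ and Proposition \ref{prop:LZ}, there is a $(k+1)$-dimensional linear space $E$ of approximate $Q$-measures. By Corollary \ref{cor:count}, each element of $E$ is a combination of at most $k$ Dirac measures.

Let $\Omega$ be the finite set of all atoms of the members of a basis of $E$. Then $|\Omega|\ge\dim E=k+1$. For each $\U\in\Omega$, the measures in $E$ with no mass at $\U$ form a proper subspace of $E$. A real vector space is not a finite union of proper subspaces. So some $\mu\in E$ has nonzero mass at every point of $\Omega$, and hence more than $k$ atoms. This is a contradiction.
\end{proof}

L. Halbeisen, S. Horvath and T. \"Ozalp \cite{hho} proved that, for each finite $k$, it is consistent that there are exactly $k$ isomorphism classes of $Q$-points. Combining this with the proof above, we see that every finite bound can occur.

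\begin{corollary}
For each integer $k\ge1$, the following is consistent with ZFC. The set $L_X$ contains an isometric copy of $\ell_1^k$ whenever $X$ has an $L$-orthogonal sequence, but $L_Z$ contains no linear space of dimension $k+1$.
\end{corollary}

At the other extreme, if there are infinitely many isomorphism classes of $Q$-points, then there are at least $2^\dd$ of them \cite{ho}. The proof of (3)$\Rightarrow$(1) works for any set of pairwise non-isomorphic $Q$-points, and $L_X$ is norm closed. In that case, therefore, $L_X$ contains an isometric copy of $\ell_1(2^\dd)$ for every Banach space $X$ with an $L$-orthogonal sequence.

\end{document}
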